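\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cc}{\mathcal C}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cg}{\mathcal G}
\newcommand{\chr}{\mathcal H_{\mathsf{reg}}}
\newcommand{\op}{^{\mathsf{op}}}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Multiplier Hopf monoids and their Hopf modules]
{Characterizing multiplier Hopf monoids\\ by their Hopf modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


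\begin{abstract}
For a regular multiplier bimonoid $A$ in any braided monoidal category, subject
to the usual non-degeneracy and density conditions, the Fundamental Theorem of
Hopf modules is shown to hold exactly when $A$ is a multiplier Hopf monoid and
certain coequalizers exist and are preserved by the monoidal product with $A$.
This frees a theorem of B\"ohm and Lack from its closedness and factorization
hypotheses, and supplies its converse. If the base category is abelian with
right exact monoidal product, then regularity is removed as well: the
Fundamental Theorem is equivalent to the invertibility of either one of the two
fusion morphisms, and this forces the invertibility of the other. In particular,
once a counit is given, one of the two bijectivity conditions in Van Daele's
definition of multiplier Hopf algebra is redundant. Examples show that the
conditions on the base category cannot be omitted from either characterization.
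\end{abstract}

\maketitle

\section{Introduction}

A bialgebra $A$ over a field has two {\em fusion maps}, sending $a\otimes b$ to
$\Delta(a)(1\otimes b)$ and to $(a\otimes 1)\Delta(b)$. If one of them is
bijective then so is the other, and this happens precisely when $A$ is a Hopf
algebra. It also happens precisely when tensoring with $A$ is an equivalence
from vector spaces to Hopf modules: this is the {\em Fundamental Theorem of Hopf
modules} of \cite{LS} together with its converse, see \cite[15.5]{BW}. Bespalov
and Drabant showed in \cite{BD} that the Fundamental Theorem holds for Hopf
monoids in every braided monoidal category in which idempotents split.

The proofs of these facts use the unit of $A$. In the absence of a unit, Van
Daele \cite{VD} defined a {\em multiplier Hopf algebra} by asking for both
fusion maps to be bijective. B\"ohm and Lack \cite{BL} defined {\em multiplier
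Hopf monoids} in the same way, among the multiplier bimonoids \cite{BL1} in a
braided monoidal category. Over a field, Hopf modules without a unit were
studied in \cite{KVZ}, and a Fundamental Theorem for regular weak multiplier
bialgebras with an antipode was proved in \cite{B}. The categorical version is
\cite[Theorem 6.4]{BL}. It assumes that the multiplier bimonoid $A$ is Hopf and
{\em regular}, that the base category is {\em closed}, and that for each Hopf
module $V$ a certain morphism $V\to[A,V]$ is a strong epimorphism followed by a
monomorphism which is preserved by the monoidal product with $A$.

The aim of this paper is to replace these sufficient conditions by necessary and
sufficient ones. For a regular multiplier bimonoid in an arbitrary braided
monoidal category, we prove that the Fundamental Theorem holds if and only if
$A$ is Hopf and, for each Hopf module $V$, the coequalizer $V\otimes_AI$ exists
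and is preserved by the monoidal product with $A$ (Theorem~\ref{thm:main_reg}).
The latter condition is automatic in each of the categories discussed in
\cite{BL}: graded modules over any commutative ring, complete bornological
vector spaces, and Hilbert spaces, the last of which is not closed. It is also
automatic if idempotents split and the counit has a section.

For abelian base categories with right exact monoidal product we dispense with
regularity too, and prove that a multiplier bimonoid satisfies the Fundamental
Theorem if and only if it is Hopf (Theorem~\ref{thm:main_ab}). The difficulty is
that Hopf modules are defined in terms of only one of the fusion morphisms. Its
inverse provides an antipode whose values are merely one-sided multipliers, and
these cannot be inserted into the classical formula for the inverse of the other
fusion morphism. We show that the other one is invertible nevertheless
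(Theorem~\ref{thm:one_ab}). To our knowledge this is new even over a field. The
nearest earlier result is Van Daele's theorem \cite{VD2} on single sided
multiplier Hopf algebras, in which no counit is given but two maps are assumed
to be bijective, namely those sending $a\otimes b$ to $\Delta(a)(1\otimes b)$
and to $\Delta(b)(a\otimes 1)$.

One might hope that, as in the unital case, split idempotents are all that is
needed of the base category. We conclude with two examples which refute this, in
two different ways.

Several ideas are taken from earlier work. For unital bimonoids, the functor
$-\otimes_AI$ is used as a left adjoint to the free Hopf module functor in
\cite{S,BFS}. The morphism $j$ in the proof of Theorem~\ref{thm:one_ab} is a
non-unital analogue of the morphism called $i_B$ in \cite{BFS}.
Lemma~\ref{lem:pi}, and the two mutually inverse morphisms in
Proposition~\ref{prop:free}, come from the proof of \cite[Lemma 6.3]{BL}. The way
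in which non-degeneracy is applied to cokernels in Section~\ref{sect:one} is
related to the construction of local units in \cite{DVZ,VV}.

\section{Background}

\subsection{The setting}\label{sect:setting}

We keep the conventions of \cite{BL}. Thus $\cc$ is a braided monoidal category
with unit $I$ and braiding $c$, we write the monoidal product as juxtaposition
and composition as a dot, and $1$ stands for any identity morphism. For
instance, $m1.1t$ means $(m\otimes 1)\circ(1\otimes t)$.

A class $\cq$ of regular epimorphisms is fixed. It contains the isomorphisms, is
stable under composition and monoidal product, and contains $g$ whenever it
contains $f$ and $g.f$. Each of its members is a coequalizer which is preserved
by the monoidal product with any object.

We say that $\cc$ is {\em of abelian type} if it is abelian, its monoidal
product is right exact in each variable, and $\cq$ is the class of all
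epimorphisms. Modules and graded modules over a commutative ring are examples.

\subsection{Leg notation}

For a morphism $f\colon XZ\to X'Z'$ and an object $Y$, there are two morphisms
$XYZ\to X'YZ'$,
\begin{equation}\label{eq:legs}
\begin{aligned}
f_{13}&:=c^{-1}1.1f.c1=1c.f1.1c^{-1},\\
f^{13}&:=1c^{-1}.f1.1c=c1.1f.c^{-1}1 .
\end{aligned}
\end{equation}
The string $Y$ passes behind $f$ in the first and in front of $f$ in the second.
Both are natural in $Y$. If $Y$ is displayed as a product of two objects, then
we write $f_{14}$ and $f^{14}$ instead.

\subsection{Non-degeneracy}\label{sect:nd}

Fix an object $A$. A morphism $\alpha\colon BA\to C$ is {\em right
non-degenerate} if, for all objects $X$ and $Y$, any $f\colon X\to YB$ is
determined by $1\alpha.f1$. A morphism $\alpha\colon AB\to C$ is {\em left
non-degenerate} if any $f\colon X\to BY$ is determined by $\alpha1.1f$. Since
$$
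c_{C,Y}.\alpha1.1f=1(\alpha.c^{-1}).(c_{B,Y}.f)1.c_{A,X},
$$
the latter holds if and only if $\alpha.c^{-1}$ is right non-degenerate. A
multiplication $m\colon A^2\to A$ is {\em non-degenerate} if it has both
properties.

Suppose that $m$ is non-degenerate, that $q\colon U\to V$ is a regular
epimorphism, and that $h\colon U\to YA$ is such that $1m.h1$ factorizes through
$q1$. Then $h$ factorizes through $q$. Indeed, $q.f=q.g$ implies
$1m.(h.f)1=1m.(h.g)1$, and so $h.f=h.g$.

A monomorphism will be called {\em pure} if its monoidal product with any object
is a monomorphism. Thanks to the braiding, it does not matter on which side the
product is taken.

\subsection{Multiplier bimonoids}\label{sect:mbm}

A {\em multiplier bimonoid} \cite{BL1} consists of an object $A$, {\em fusion
morphisms} $t,r\colon A^2\to A^2$, and a {\em counit} $e\colon A\to I$,
satisfying
\begin{align}
t1.t_{13}.1t&=1t.t1, & 1e.t&=1e, \label{eq:t}\\
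1r.r^{13}.r1&=r1.1r, & e1.r&=e1, \label{eq:r}\\
1t.r1&=r1.1t, & e1.t&=1e.r=:m. \label{eq:tr}
\end{align}
(In \cite{BL1,BL} the morphisms $t$ and $r$ are called $t_1$ and $t_2$.) It is a
{\em multiplier Hopf monoid} if $t$ and $r$ are invertible. As recalled in
\cite[Section 3.1]{BL}, the multiplication $m$ is associative, and
\begin{gather}
e.m=ee,\qquad t.1m=1m.t1,\qquad 1m.r1=m1.1t,\label{eq:lin}\\
t.m1=m1.t_{13}.1t,\qquad r.1m=1m.r^{13}.r1.\label{eq:short}
\end{gather}

{\em From now on, $A$ is a multiplier bimonoid such that $m$ is non-degenerate
and both $e$ and $m$ lie in $\cq$.} These are among the standing assumptions of
\cite[Section 3.1]{BL}. The remaining one, density of the comultiplication, will
not be needed. Note that if $t$ or $r$ is invertible, then $m\in\cq$ follows from
$e\in\cq$.

\subsection{Regular multiplier bimonoids}\label{sect:reg}

A {\em regular} multiplier bimonoid \cite[Section 3.5]{BL} has two further
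morphisms $t',r'\colon A^2\to A^2$, called $t_3$ and $t_4$ there. They are never
assumed to be invertible here. Of their properties we use
\begin{equation}\label{eq:reg}
1m.t^{13}=1m.t'1,\qquad 1t.r'1=r'1.1t,\qquad 1m.r'1=m1.c^{-1}1.1t .
\end{equation}
Reversing the monoidal product of $\cc$ interchanges $t$ with $r$ and $t'$ with
$r'$, and preserves all axioms and assumptions.

\begin{lemma}\label{lem:d}
The morphisms $\lambda:=1m.c1$ and $d:=1m.r^{13}$, from $A^3$ to $A^2$, satisfy
the following identities.
\begin{enumerate}
\item $\lambda.1d=d.\lambda1$.
\item $d.11m=d.d1$.
\item $11t.r^{13}1=r^{13}1.11t$.
\item $1t.d1=d1.1t_{13}.11t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $r^{14}.c11=c11.1r^{13}$, naturality and associativity give
$$
d.\lambda1=1m.1m1.r^{14}.c11=1m.11m.c11.1r^{13}=\lambda.1d .
$$

(2) By \eqref{eq:legs} we have $d=\lambda.1r.c^{-1}1$, and by \eqref{eq:short}
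we have $r.1m=d.r1$. Hence, using (1),
$$
d.11m=\lambda.1d.1r1.c^{-1}11=d.\lambda1.1r1.c^{-1}11=d.d1 .
$$

(3) Each factor of $r^{13}1=c11.1r1.c^{-1}11$ commutes with $11t$, the middle
one by \eqref{eq:tr}.

(4) The morphisms $r^{13}1=1c^{-1}1.r11.1c1$ and $1t_{13}=1c^{-1}1.11t.1c1$
commute. So by \eqref{eq:short} and (3),
$1t.d1=1m1.1t_{13}.11t.r^{13}1=d1.1t_{13}.11t$.
\end{proof}

\section{Hopf modules over multiplier bimonoids}

Hopf modules were defined in \cite{BL} over regular multiplier bimonoids only.
In this section we extend the definition to the general case, and describe the
morphisms into a free Hopf module.

\begin{definition}\label{def:hopf}
A {\em comodule} is an object $V$ with a {\em coaction} $w\colon VA\to VA$ such
that
\begin{equation}\label{eq:comod}
w1.w_{13}.1t=1t.w1\qquad\textrm{and}\qquad 1e.w=1e .
\end{equation}
A {\em Hopf module} $(V,v,w)$ is a comodule together with an associative action
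$v\colon VA\to V$ lying in $\cq$, for which the following diagram commutes.
\begin{equation}\label{eq:hopf}
\xymatrix{
VA^2\ar[r]^-{1t}\ar[d]_-{v1}&VA^2\ar[r]^-{w_{13}}&VA^2\ar[d]^-{v1}\\
VA\ar[rr]_-w&&VA}
\end{equation}
Hopf modules, with the morphisms of $\cc$ which commute with the actions and
coactions, form a category $\ch$. A Hopf module is {\em regular} if
$1m.w^{13}=1m.w'1$ for some $w'\colon VA\to VA$. The regular ones form a full
subcategory $\chr$.
\end{definition}

Composing the first equality of \eqref{eq:comod} with $1e1$, we see that any
coaction satisfies
\begin{equation}\label{eq:wlin}
w.1m=1m.w1 .
\end{equation}

\subsection{Comparison with the definition of B\"ohm and Lack}\label{sect:BL}

If $A$ is regular and has dense comultiplication, then $\chr$ is isomorphic to
the category of Hopf modules of \cite[Definition 6.1]{BL}, with $w=v^1$ and
$w'=v^3$; see \cite[Lemmas 4.2 and 4.3, Proposition 5.9]{BL}. The density
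condition holds whenever $A$ is Hopf, by \cite[Remark 3.10]{BL}.

We shall quote the following result, which is \cite[Corollary 4.7]{BL}. {\em If
$A$ is a regular multiplier bimonoid with $t$ and $r$ invertible, then the
coaction of every regular Hopf module is invertible.}

\subsection{Examples}\label{sect:W}

For any object $X$, the triple $(XA,1m,1t)$ is a Hopf module by \eqref{eq:t} and
\eqref{eq:short}. We call it {\em free}. This defines a functor
$(-)A\colon\cc\to\ch$. If $A$ is regular then it lands in $\chr$, by
\eqref{eq:reg}.

There is a second Hopf module structure on $A^2$, with the same action $1m$ but
with the coaction $w:=t_{13}.1t$. We denote it by $W$. The counit condition is
clear. Since $w_{13}=t_{14}.1t_{13}$, we have
\begin{align*}
w1.w_{13}.11t&=t_{13}1.t_{14}.1t1.1t_{13}.11t\\
&=t_{13}1.t_{14}.11t.1t1=11t.t_{13}1.1t1=11t.w1 .
\end{align*}
Here we used naturality, then \eqref{eq:t} in the last three factors, and then
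the conjugate of the same identity by $c11$. By \eqref{eq:short},
$$
w.1m1=t_{13}.1m1.1t_{13}.11t=1m1.w_{13}.11t,
$$
which is \eqref{eq:hopf}. By \eqref{eq:t} and \eqref{eq:lin}, $t$ is a morphism
from $W$ to the free Hopf module $A^2$.

If $A$ is regular then so is $W$. Indeed,
$w^{13}=c^{-1}11.1t^{13}.c11.1t^{13}$, and the morphisms
$t'_{13}1=1c1.t'11.1c^{-1}1$ and $1t^{13}=1c1.11t.1c^{-1}1$ commute. Two
applications of \eqref{eq:reg} now give
$$
11m.w^{13}=11m.t'_{13}1.1t^{13}=11m.1t^{13}.t'_{13}1=11m.(1t'.t'_{13})1 .
$$

\subsection{Coinvariants}

For a Hopf module $V$, a morphism $p\colon V\to X$ in $\cc$ is called {\em
invariant} if $p.v=p.1e$. We say that $V$ {\em admits coinvariants} if there is a
coequalizer
$$
\xymatrix@C=30pt{VA\ar@<2pt>[r]^-v\ar@<-2pt>[r]_-{1e}&V\ar[r]&V\otimes_AI}
$$
in $\cc$ which is preserved by $(-)A\colon\cc\to\cc$.

\begin{proposition}\label{prop:adj}
For any Hopf module $V$ and any object $X$, the assignment $f\mapsto 1e.f$ is a
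bijection from $\ch(V,XA)$ to the set of invariant morphisms $V\to X$. Its
inverse takes $p$ to the unique morphism $\widetilde p$ with
$\widetilde p.v=p1.w$.
\end{proposition}

\begin{proof}
Let $f\colon V\to XA$ be a morphism of Hopf modules and put $p:=1e.f$. Then
$p.v=1e.1m.f1=p.1e$, and $p1.w=1e1.1t.f1=1m.f1=f.v$. So $p$ is invariant, and it
determines $f$ because $v$ is an epimorphism.

Conversely, let $p$ be invariant. By \eqref{eq:wlin} and \eqref{eq:hopf},
$$
1m.(p1.w)1=p1.w.1m=p1.1e1.w_{13}.1t=p1.v1.w_{13}.1t=p1.w.v1 .
$$
By Section~\ref{sect:nd}, $p1.w=\widetilde p.v$ for some $\widetilde p$. The
displayed equality then reads $1m.\widetilde p1.v1=\widetilde p.v.v1$, so
$\widetilde p$ commutes with the actions. It commutes with the coactions since
$$
\widetilde p1.w.v1=\widetilde p1.v1.w_{13}.1t=p11.w1.w_{13}.1t
=p11.1t.w1=1t.\widetilde p1.v1 .
$$
Finally $1e.\widetilde p.v=p.1e.w=p.1e=p.v$, so that $1e.\widetilde p=p$.
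\end{proof}

\begin{corollary}\label{cor:ff}
The functor $(-)A\colon\cc\to\ch$ is fully faithful if and only if, for each
object $Y$, the morphism $1e\colon YA\to Y$ is the coequalizer of $1m$ and
$11e$. This is the case if $t$ is invertible.
\end{corollary}

\begin{proof}
For $g\colon Y\to X$, the bijection of Proposition~\ref{prop:adj} takes $g1$ to
$g.1e$. This proves the first claim. Let $t$ be invertible and let
$p\colon YA\to X$ be invariant. Precomposing $p.1m=p.11e$ with $1t^{-1}$ gives
$p.1e1=p.11e$. If $f,g\colon Z\to YA$ satisfy $1e.f=1e.g$, then
$$
p.f.1e=p.11e.f1=p.1e1.f1=p.1e1.g1=p.g.1e ,
$$
so that $p.f=p.g$. Thus $p$ factorizes uniquely through the regular epimorphism
$1e$.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $(V,w)$ be a comodule and let $v\colon VA\to V$ be an associative action, not
necessarily in $\cq$, which satisfies \eqref{eq:hopf}. If $t$ and $w$ are
invertible, then $\pi:=v.w^{-1}$ satisfies $\pi.v1=\pi.1e1$.
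\end{lemma}

\begin{proof}
By \eqref{eq:hopf}, associativity, and $m.t^{-1}=e1$,
\[
\pi.v1=v.v1.1t^{-1}.(w^{-1})_{13}=v.1e1.(w^{-1})_{13}=\pi.1e1 .\qedhere
\]
\end{proof}

\section{Multiplier bimonoids with one invertible fusion morphism}
\label{sect:one}

In this section we show that the invertibility of $t$ implies that of $r$, both
when $A$ is regular and when $\cc$ is of abelian type. In the latter case it
also implies that all coactions are invertible.

\begin{lemma}\label{lem:s}
If $t$ is invertible, then $s:=e1.t^{-1}\colon A^2\to A$ lies in $\cq$, is left
non-degenerate, and satisfies
\begin{equation}\label{eq:s}
\begin{aligned}
s.t&=e1, & s.1m&=m.s1,\\
s.m1&=s.1s.c1,\qquad & m.1s.r1&=m.1e1 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Clearly $s\in\cq$ and $s.t=e1$. The second identity follows from
\eqref{eq:lin}. For the third one, rewrite \eqref{eq:short} as
$t^{-1}.m1=m1.1t^{-1}.(t^{-1})_{13}$ and compose with $e1$. By \eqref{eq:tr},
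$1s.r1=1e1.r1.1t^{-1}=m1.1t^{-1}$, and composing this with $m$ gives the fourth
identity. From that one we obtain, for any $f\colon X\to AY$,
$$
m1.1(s1.1f).r1=m1.1f.1e1 .
$$
Since $1e1$ is an epimorphism and $m$ is non-degenerate, $s1.1f$ determines $f$.
\end{proof}

\begin{theorem}\label{thm:one_reg}
Let $A$ be a regular multiplier bimonoid satisfying the assumptions of
Section~\ref{sect:mbm}. If $t$ or $r$ is invertible, then $A$ is a multiplier
Hopf monoid.
\end{theorem}

\begin{proof}
By the symmetry in Section~\ref{sect:reg}, we may suppose that $t$ is
invertible. By \eqref{eq:s} and \eqref{eq:reg},
$$
m.(s.r')1=s.1m.r'1=s.m1.c^{-1}1.1t=s.1s.1t=s.1e1 .
$$
By Section~\ref{sect:nd} there is a morphism $S\colon A\to A$ with $S.1e=s.r'$,
and then $m.S1=s$. Put $s':=m.1S$, so that $m.s'1=m.1s$. The last identity of
\eqref{eq:s} and non-degeneracy yield $s'.r=1e$. Hence
$$
s'1.1t.r1=s'1.r1.1t=1m .
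$$
So $r.f$ determines $1m.f1$ for any $f\colon X\to A^2$, and $r$ is a
monomorphism. Next, by \eqref{eq:lin} and \eqref{eq:reg},
\begin{align*}
1m.(r.s'1.1r')1&=m1.s'11.11t.1r'1=m1.1s1.1r'1.11t\\
&=m1.1S1.11e1.11t=1m.s'11 .
\end{align*}
Therefore $r.s'1.1r'=s'1$, and so $r.(s'1.1r'.r1)=1e1$. A monomorphism through
which a regular epimorphism factorizes is invertible.
\end{proof}

\begin{proposition}\label{prop:w}
If $\cc$ is of abelian type and $t$ is invertible, then the coaction $w$ of any
comodule $V$ is invertible.
\end{proposition}

\begin{proof}
For any $u\colon YA\to YA$, put
$$
\theta(u):=1s.u1.c_{Y,A}^{-1}1\colon AYA\to YA,
$$
and put $\sigma_Y:=\theta(1)$, which is natural in $Y$. Any $f\colon X\to YA$ is
determined by $\sigma_Y.1f$, because
$c_{Y,A}.\sigma_Y.1f=s1.1(c_{Y,A}.f)$ and $s$ is left non-degenerate.

Rewriting \eqref{eq:comod} as $1t^{-1}.w1.w_{13}=w1.1t^{-1}$ and composing with
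$1e1$, we get $1s.w1.w_{13}=1s$. Equivalently,
\begin{equation}\label{eq:theta}
\theta(w).1w=\sigma_V .
\end{equation}
So $w.f$ determines $\sigma_V.1f$, and $w$ is a monomorphism.

Let $q\colon VA\to Y$ be the cokernel of $w$, and put $z:=1t^{-1}.w1$. Applying
\eqref{eq:theta} to the comodule $(VA,1t)$, we find that
$$
\sigma_Y.1(q1.z)=q1.\theta(1t).1w1=q1.11s.(1t.w1)1.c_{VA,A}^{-1}1 .
$$
This is zero, since $1t.w1=w1.w_{13}.1t$ and $q1.11s.w11=(q.w)1.11s=0$. Thus
$q1.z=0$. On the other hand $q.1m.w1=q.w.1m=0$ by \eqref{eq:wlin}, so $q.1m$
factorizes through the cokernel $q1$ of $w1$. It follows that
$$
0=q.1m.z=q.1e1.w1=q.1e1 .
$$
Hence $q=0$, and $w$ is an epimorphism too.
\end{proof}

The next proof may be easier to follow with vector spaces in mind, although this
interpretation is not used in it. Writing $s(a\otimes b)=S(a)b$ defines a left
multiplier $S(a)$. The object $B$ below plays the role of the span of the left
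multipliers $aS(b)$. The morphism $j$ is the inclusion of $A$ into it, $\tau$ is
the extension of $r$ to $BA$, and $\gamma$ sends $a\otimes\beta$ to $\beta S(a)$.

\begin{theorem}\label{thm:one_ab}
Let $\cc$ be of abelian type, and let $A$ be a multiplier bimonoid satisfying
the assumptions of Section~\ref{sect:mbm}. If $t$ or $r$ is invertible, then $A$
is a multiplier Hopf monoid.
\end{theorem}

\begin{proof}
Again we may suppose that $t$ is invertible. We shall write $r$ as a composite
of two monomorphisms, and then show that both are epimorphisms.

{\em Step 1. The morphism $\tau$.} By Lemma~\ref{lem:d} (2) and (4), $d$ is an
associative action on the comodule $(A^2,1t)$, and it satisfies
\eqref{eq:hopf}. Let $p\colon A^2\to B$ be the coequalizer of $d$ and $11e$. By
Lemma~\ref{lem:pi} and right exactness, there is a unique morphism
$\tau\colon BA\to A^2$ such that
\begin{equation}\label{eq:taudef}
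\tau.p1=d.1t^{-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:tau}
p.\tau=1e,\qquad \tau.1m=d.\tau1,\qquad \tau1.1t=1t.\tau1 .
\end{equation}
These follow on cancelling the epimorphisms $p1$ and $p11$ from
\begin{align*}
p.\tau.p1&=p.11e.1t^{-1}=1e.p1,\\
\tau.1m.p11&=d.11m.1t^{-1}1=d.d1.1t^{-1}1=d.\tau1.p11,\\
\tau1.1t.p11&=d1.1t^{-1}1.11t=d1.1t_{13}.11t.1t^{-1}1=1t.\tau1.p11 .
\end{align*}
The second line uses \eqref{eq:lin} and Lemma~\ref{lem:d} (2), and the third one
uses \eqref{eq:t} and Lemma~\ref{lem:d} (4).

By \eqref{eq:tau}, $p1.1t.\tau1=1e1.1t=1m$. So for any $f\colon X\to YBA$, the
composite $1\tau.f$ determines $11m.f1$ and hence $f$. That is, $\tau$ is a pure
monomorphism.

{\em Step 2. The morphism $\mu:=1e.\tau\colon BA\to A$.} Since $1e.d=m.1e1$, it
follows from \eqref{eq:taudef} and \eqref{eq:tau} that
\begin{equation}\label{eq:mu}
\mu.p1=m.1s,\qquad 1m.\tau1=\mu1.1t .
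\end{equation}
For $f\colon X\to YB$ this gives $11m.(1\tau.f1)1=(1\mu.f1)1.1t$. Thus
$1\mu.f1$ determines $1\tau.f1$, hence $f1$ by Step~1, and hence $f$ because
$f.1e=11e.f1$. So $\mu$ is right non-degenerate.

{\em Step 3. The factorization of $r$.} By \eqref{eq:short},
$p.r.1m=p.d.r1=p.r.11e$. By Corollary~\ref{cor:ff} there is a morphism
$j\colon A\to B$ with $j.1e=p.r$. Now
$$
\tau.j1.1e1=d.1t^{-1}.r1=d.r1.1t^{-1}=r.1m.1t^{-1}=r.1e1 ,
$$
so that
\begin{equation}\label{eq:factor}
r=\tau.j1 .
\end{equation}
In particular $\mu.j1=m$, so $j$ is a pure monomorphism by the non-degeneracy of
$m$. Therefore $r$ is a pure monomorphism as well.

{\em Step 4. The morphism $\gamma$.} By Lemma~\ref{lem:d} (1), $p.\lambda$
coequalizes $1d$ and $111e$. So there is a morphism $\gamma\colon AB\to B$ with
$\gamma.1p=p.\lambda$. By \eqref{eq:mu} and \eqref{eq:s},
$$
\mu.\gamma1.1p1=m.1s.1m1.c11=m.1s.11s.1c1.c11=\mu.1s.c_{A,B}1.1p1 ,
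$$
whence $\mu.(\gamma.c^{-1})1=\mu.1s$. For $f\colon X\to YB$ it follows that
$1(\gamma.c^{-1}).f1$ determines $1\mu.f1.1s$. This determines $f$, since
$s\in\cq$ and $\mu$ is right non-degenerate. By Section~\ref{sect:nd}, $\gamma$
is left non-degenerate.

{\em Step 5. The morphism $\xi$.} Consider the monomorphism
$$
\xi:=\xymatrix{ABA\ar[r]^-{1\tau}&A^3\ar[r]^-{c1}&A^3\ar[r]^-{1r}&A^3 .}
$$
By \eqref{eq:lin} and \eqref{eq:tau},
\begin{equation}\label{eq:xi}
11m.\xi1=1m1.11t.c11.1\tau1=(\lambda.1\tau)1.11t .
\end{equation}
Since $p.\lambda.1\tau=\gamma.11e$, composing \eqref{eq:xi} with $p1$ gives
$1m.(p1.\xi)1=1m.\gamma11$. By non-degeneracy,
\begin{equation}\label{eq:pxi}
p1.\xi=\gamma1 .
\end{equation}

Let $q$ be the cokernel of $\tau$. Then $q.d=0$ by \eqref{eq:taudef}, so that
$$
q.\lambda.1\tau.1p1=q.\lambda.1d.11t^{-1}=q.d.\lambda1.11t^{-1}=0 .
$$
Thus $q.\lambda.1\tau=0$. Composing \eqref{eq:xi} with $q1$ and using
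non-degeneracy, we conclude that $q1.\xi=0$. Since $\tau1$ is a monomorphism
whose cokernel is $q1$, there is a morphism $\eta\colon ABA\to BA^2$ with
$\xi=\tau1.\eta$.

{\em Step 6. The morphism $\eta$ factorizes through $1r$.} Let $k$ be the
cokernel of $r$. Using \eqref{eq:pxi}, then $\tau1.\eta=\xi$, and then the
fusion equation \eqref{eq:r}, we compute
\begin{align*}
\gamma1.1(1k.\eta)&=1k.\gamma11.1\eta\\
&=1k.p11.1r1.c11.1\tau1.1\eta\\
&=1k.p11.1r1.11r.c11.1c1.11\tau\\
&=1k.p11.11r.1r^{13}.1r1.c11.1c1.11\tau .
\end{align*}
This is zero because $1k.p11.11r=p1.11(k.r)=0$. By Step~4, $1k.\eta=0$. Since
$1r\colon BA^2\to BA^2$ is a monomorphism whose cokernel is $1k$, there is a
morphism $\zeta\colon ABA\to BA^2$ with $\eta=1r.\zeta$.

{\em Step 7. Conclusion.} By \eqref{eq:lin}, \eqref{eq:tau} and
Lemma~\ref{lem:d} (3),
\begin{align*}
11m.(\tau1.1r)1&=\tau1.1m1.11t=d1.\tau11.11t\\
&=1m1.11t.r^{13}1.\tau11=11m.(1r.r^{13}.\tau1)1 ,
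\end{align*}
so that $\tau1.1r=1r.r^{13}.\tau1$. Combining this with Steps 5 and 6 and with
\eqref{eq:factor}, we obtain
$$
\xi=\tau1.1r.\zeta=1r.c1.1r.c^{-1}1.\tau1.\zeta
=\xi.1j1.c^{-1}1.\tau1.\zeta .
$$
As $\xi$ is a monomorphism, $1j1.c^{-1}1.\tau1.\zeta$ is the identity. So the
monomorphism $1j1$ is a split epimorphism, hence invertible, and then the same
holds for $\tau1$. Since $e\in\cq$, taking the monoidal product with $A$ is a
faithful functor, so it reflects epimorphisms. Thus $j1$ and $\tau$ are
epimorphisms. By \eqref{eq:factor} the monomorphism $r$ is an epimorphism, and
so it is invertible.
\end{proof}

\begin{corollary}\label{cor:field}
Let $A$ be an algebra over a field, with non-degenerate multiplication $m$. Let
$\Delta$ be a multiplicative linear map from $A$ to the multiplier algebra of
$A\otimes A$, such that
$$
t(a\otimes b):=\Delta(a)(1\otimes b)\qquad\textrm{and}\qquad
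r(a\otimes b):=(a\otimes 1)\Delta(b)
$$
lie in $A\otimes A$. Suppose that $\Delta$ is coassociative and has a
multiplicative counit $e$, in the sense that \eqref{eq:tr} holds. If one of $t$
and $r$ is bijective then so is the other, and $A$ is a multiplier Hopf algebra
in the sense of \cite{VD}.
\end{corollary}

\begin{proof}
Choosing a basis of $Y$ shows that $m$ is non-degenerate in the sense of
Section~\ref{sect:nd}. The identities \eqref{eq:lin} and \eqref{eq:short} hold
by the definitions of $t$ and $r$ and the multiplicativity of $e$ and $\Delta$.
With \eqref{eq:tr} they give $m.1(1e.t)=1ee.r1=m.11e$ and
$$
m11.1(t1.t_{13}.1t)=1m1.1t_{13}.11t.r11=1t.1m1.r11=m11.1(1t.t1).
$$
So \eqref{eq:t} holds by non-degeneracy, and \eqref{eq:r} holds symmetrically.
We may assume that $A\neq0$. Then $e\neq0$, so $e$ and therefore $m$ are
surjective, and Theorem~\ref{thm:one_ab} applies.
\end{proof}

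\begin{remark}
Both the counit and non-degeneracy are needed here. On a unital algebra of
dimension greater than one, $\Delta(a)=a\otimes1$ is multiplicative and
coassociative; for it $t$ is the identity but $r$ is not surjective. For a
coalgebra of dimension greater than one, with comultiplication $h$ and counit
$e$, the maps $t=1$ and $r=h.e1$ satisfy \eqref{eq:t}--\eqref{eq:tr}, but $r$ is
not injective.
\end{remark}

\section{The fundamental theorem of Hopf modules and its converse}

We first determine when an individual Hopf module is free. Together with the
results of Section~\ref{sect:one}, this leads to the two characterizations
announced in the Introduction.

\begin{proposition}\label{prop:free}
If $t$ is invertible, then the following assertions about a Hopf module
$(V,v,w)$ are equivalent.
\begin{itemize}
\item[(a)] $V$ is isomorphic to a free Hopf module.
\item[(b)] $w$ is invertible and $V$ admits coinvariants.
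\item[(c)] $w$ is invertible, and there is an invariant morphism
$p\colon V\to X$ such that $p1$ is an epimorphism through which $\pi=v.w^{-1}$
factorizes.
\end{itemize}
In this case $V\cong(V\otimes_AI)A$.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The coaction $1t$ of $XA$ is invertible. By
Corollary~\ref{cor:ff}, $1e\colon XA\to X$ is the required coequalizer. The
functor $A(-)$ takes it to the corresponding coequalizer for $AX$, so the
isomorphic functor $(-)A$ preserves it too.

(b)$\Rightarrow$(c). By Lemma~\ref{lem:pi}, the coequalizer
$p\colon V\to V\otimes_AI$ has the stated properties.

(c)$\Rightarrow$(a). Write $\pi=n.p1$, and take the morphism of Hopf modules
$\widetilde p\colon V\to XA$ of Proposition~\ref{prop:adj}. Then
$$
n.\widetilde p.v=n.p1.w=v\qquad\textrm{and}\qquad
\widetilde p.n.p1=\widetilde p.v.w^{-1}=p1 .
$$
Since $v$ and $p1$ are epimorphisms, $n$ is the inverse of $\widetilde p$.
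\end{proof}

\begin{proposition}\label{prop:K}
Let $\ck$ be a full subcategory of $\ch$ containing the free Hopf modules and
the Hopf module $W$ of Section~\ref{sect:W}. Then $(-)A\colon\cc\to\ck$ is an
equivalence if and only if $t$ is invertible and every object of $\ck$ has an
invertible coaction and admits coinvariants.
\end{proposition}

\begin{proof}
The conditions are sufficient by Corollary~\ref{cor:ff} and
Proposition~\ref{prop:free}.

Suppose that $(-)A$ is an equivalence. The Hopf modules $W$ and $A^2$ have the
same action, hence the same invariant morphisms to any object $X$. By
Corollary~\ref{cor:ff}, each of these has the form $g.1e$. Since $1e.t=1e$,
precomposition with $t$ is the identity map on this set. By
Proposition~\ref{prop:adj},
$$
\ch(t,XA)\colon\ch(A^2,XA)\to\ch(W,XA)
$$
is therefore bijective. Every object of $\ck$ is isomorphic to some $XA$, so $t$
is invertible by the Yoneda lemma. The remaining conditions follow by
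Proposition~\ref{prop:free}.
\end{proof}

\begin{theorem}[The fundamental theorem in the regular case]
\label{thm:main_reg}
Let $\cc$ be any braided monoidal category as in Section~\ref{sect:setting}. Let
$A$ be a regular multiplier bimonoid whose multiplication is non-degenerate, and
whose multiplication and counit lie in $\cq$. The following assertions are
equivalent.
\begin{itemize}
\item[(a)] $(-)A\colon\cc\to\chr$ is an equivalence.
\item[(b)] $A$ is a multiplier Hopf monoid and every regular Hopf module admits
coinvariants.
\item[(c)] One of $t$ and $r$ is invertible and every regular Hopf module admits
coinvariants.
\end{itemize}
The inverse equivalence is then $-\otimes_AI$.
\end{theorem}

\begin{proof}
By Section~\ref{sect:W}, Proposition~\ref{prop:K} applies to $\ck=\chr$. It shows
that (a) implies (c). By Theorem~\ref{thm:one_reg}, (c) implies (b). If (b)
holds, then regular Hopf modules have invertible coactions by the result quoted
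in Section~\ref{sect:BL}, and so Proposition~\ref{prop:K} gives (a). Finally,
$-\otimes_AI$ is left adjoint to $(-)A$ by Proposition~\ref{prop:adj}.
\end{proof}

\begin{theorem}[The fundamental theorem without regularity]\label{thm:main_ab}
Let $\cc$ be a braided monoidal category of abelian type. Let $A$ be any
multiplier bimonoid whose multiplication is non-degenerate, and whose
multiplication and counit are epimorphisms. The following assertions are
equivalent.
\begin{itemize}
\item[(a)] $(-)A\colon\cc\to\ch$ is an equivalence.
\item[(b)] $A$ is a multiplier Hopf monoid.
\item[(c)] One of $t$ and $r$ is invertible.
\end{itemize}
The inverse equivalence is then $-\otimes_AI$.
\end{theorem}

\begin{proof}
All Hopf modules admit coinvariants, by right exactness. So by
Propositions~\ref{prop:K} and~\ref{prop:w}, (a) holds if and only if $t$ is
invertible. Now apply Theorem~\ref{thm:one_ab}. The last claim follows from
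Proposition~\ref{prop:adj}.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $A$ be a multiplier Hopf monoid with non-degenerate multiplication and with
counit in $\cq$. Suppose that one of the following holds.
\begin{enumerate}
\item $\cc$ has coequalizers and $(-)A$ preserves them.
\item Idempotents split in $\cc$ and $e$ has a section.
\item $\cc$ is closed and, for each Hopf module with invertible coaction, the
transpose $V\to[A,V]$ of $\pi$ is an epimorphism followed by a monomorphism.
\end{enumerate}
Then $(-)A$ is an equivalence from $\cc$ to the category of Hopf modules with
invertible coaction. If $A$ is regular as a multiplier bimonoid, then
$(-)A\colon\cc\to\chr$ is an equivalence; for this conclusion, {\rm (3)} is only
needed for regular Hopf modules.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:ff} and Section~\ref{sect:BL}, it suffices to verify (b) or
(c) of Proposition~\ref{prop:free} for each of the Hopf modules in question,
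knowing that its coaction is invertible. In case (1), (b) is immediate.

In case (2), let $e.u=1$ and put $k:=\pi.1u\colon V\to V$. By
Lemma~\ref{lem:pi}, $k.v=\pi.1e1.11u=k.1e$, so $k$ is invariant. Hence
$k.k=k.1e.w^{-1}.1u=k$. Choose a splitting $k=i.p$. Then $p$ is an invariant
split epimorphism. By Lemma~\ref{lem:pi} again,
$\pi.k1=\pi.1e1.w^{-1}1.1u1=\pi$, so $\pi$ factorizes through $p1$.

In case (3), write the transpose of $\pi$ as $i.p$, with $p$ an epimorphism and
$i$ a monomorphism. This transpose is invariant by Lemma~\ref{lem:pi}, hence so
is $p$. The left adjoint $(-)A$ preserves epimorphisms, and $\pi$ is the
composite of $p1$ with the transpose of $i$.
\end{proof}

\begin{remark}
Case (3) contains \cite[Theorem 6.4]{BL}, where the epimorphism is also required
to be strong and the monomorphism to be preserved by $(-)A$. Case (1) applies to
all the categories listed in \cite[Section 2.2]{BL}. Case (2) extends the
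theorem of \cite{BD}, since the unit of a Hopf monoid is a section of its counit.
\end{remark}

\subsection{An example where coinvariants fail}

The condition on coinvariants cannot be omitted from
Theorem~\ref{thm:main_reg}, even if $\cc$ is symmetric, complete and cocomplete.
In particular, split idempotents do not suffice.

Let $\cc$ be the category of complex vector spaces equipped with an automorphism
$z$ having no eigenvalue other than $1$. Within the representations of
$\mathbb Z$ it is closed under subobjects and products. So it is reflective,
hence complete and cocomplete. It is closed under tensor products too. Indeed,
for an eigenvector in $X\otimes Y$, the smallest subspaces $X_0$ and $Y_0$ for
which $X_0\otimes Y_0$ contains it are finite dimensional and stable under $z$.
So $z$ is unipotent on them, and the eigenvalue is $1$. The surjective morphisms
form a class $\cq$ as in Section~\ref{sect:setting}, each being the cokernel of
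its kernel.

Let $A$ be the algebra of locally constant, compactly supported functions on the
field $\mathbb Q_2$ of $2$-adic numbers, with $(zf)(x)=f(2x)$. No non-empty
compact open set is stable under multiplication by $2$ and $1/2$, so $z$ has no
eigenvectors and $A$ is an object of $\cc$. Identifying $A^2$ with a space of
functions of two variables, the usual structure maps
$$
(tF)(x,y)=F(x+y,y),\qquad (rF)(x,y)=F(x,x+y),\qquad e(f)=f(0)
$$
commute with $z$. They make $A$ a multiplier Hopf monoid in $\cc$ which
satisfies our assumptions, and which is regular with $t'=t$ and $r'=r$.

Let $V$ be the same vector space with the automorphism $-z$. Then $(V,m,t)$ is a
regular Hopf module. Let $p\colon V\to X$ be invariant, and choose $u\in A$ with
$u(0)=1$. Then $p(f)=p(fu)=p(uf)=f(0)p(u)$ for all $f$. In particular
$zp(u)=p(-zu)=-p(u)$, so that $p(u)=0$ and $p=0$. By Proposition~\ref{prop:adj},
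$V$ has no non-zero morphism to a free Hopf module.

\subsection{An example with a non-invertible coaction}

In Theorem~\ref{thm:main_ab} it is not enough to ask that $\cc$ have
coequalizers preserved by the monoidal product.

Let $\cg$ be the following category. An object is a group in which some of the
non-identity elements are {\em marked}. A morphism is an injective homomorphism
taking marked elements to marked elements. In a free product, mark those reduced
words whose first syllable is marked. Since free products of injective
homomorphisms take reduced words to reduced words, this makes $\cg$ symmetric
monoidal. Equalizers in $\cg$ are those of groups, with the induced marking, and
comparing reduced words shows that the monoidal product preserves them.

Put $\cc:=\cg\op$, and let $\cq$ consist of those homomorphisms which also take
unmarked elements to unmarked ones. Such a morphism $H\to G$ is the equalizer in
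$\cg$ of the two inclusions of $G$ into the amalgamated product $G*_HG$, in which
we mark all non-identity elements. The other conditions of
Section~\ref{sect:setting} are immediate.

The infinite cyclic group is a group object in $\mathsf{Grp}\op$. Its fusion
morphisms are the automorphisms
$$
t\colon a\mapsto a,\ b\mapsto ab\qquad\textrm{and}\qquad
r\colon a\mapsto ab,\ b\mapsto b
$$
of the free group on $a$ and $b$. With nothing marked, it is a multiplier Hopf
monoid $A$ in $\cc$ with $e,m\in\cq$. Its multiplication is non-degenerate, since
it has a unit in $\mathsf{Grp}\op$ and the strong monoidal forgetful functor
$\cc\to\mathsf{Grp}\op$ is faithful.

Let $V$ be the infinite cyclic group on $x$, with the positive powers of $x$
marked. Then $VA$ is the free group on $x$ and $a$. Its elements are uniquely of
the form
$$
x^{n_0}a^{\epsilon_1}x^{n_1}\cdots a^{\epsilon_k}x^{n_k},
$$
where $\epsilon_i=\pm1$, and $n_i\neq0$ whenever $\epsilon_i=-\epsilon_{i+1}$.
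Such an element is marked exactly when $n_0>0$. Define $v$ by $x\mapsto xa$. It
lies in $\cq$, since $(xa)^n$ is marked exactly when $n>0$. Define $w$ by
$x\mapsto x$ and $a\mapsto xa$. This substitution leaves $n_i$ unchanged whenever
$\epsilon_i=-\epsilon_{i+1}$, and it does not decrease $n_0$, so $w$ is a
morphism. The triple $(V,v,w)$ is a Hopf module, because its image in
$\mathsf{Grp}\op$ is the Hopf module $(A,m,t)$. However, $w$ takes the unmarked
element $a$ to the marked element $xa$. So $w$ is not invertible, and $V$ is not
isomorphic to a free Hopf module.

\begin{remark}
When $A$ is not regular and $\cc$ is not of abelian type,
Proposition~\ref{prop:K} with $\ck=\ch$ still says exactly when the Fundamental
Theorem holds. We have not decided whether, in that generality, its validity
forces $r$ to be invertible as well as $t$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} Yu. Bespalov and B. Drabant,
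{\em Hopf (bi-)modules and crossed modules in braided monoidal categories},
J. Pure Appl. Algebra 123 (1998), 105--129.

\bibitem{B} G. B\"ohm,
{\em Comodules over weak multiplier bialgebras},
Internat. J. Math. 25 (2014); arXiv:1311.2730.

\bibitem{BL1} G. B\"ohm and S. Lack,
{\em Multiplier bialgebras in braided monoidal categories},
J. Algebra 423 (2015), 853--889.

\bibitem{BL} G. B\"ohm and S. Lack,
{\em Multiplier Hopf monoids},
Algebr. Represent. Theory 20 (2017), 1--46; arXiv:1511.03806. Numbering refers to
the version of May 2016.

\bibitem{BFS} L. Bottegoni, D. Ferri and P. Saracco,
{\em Frobenius functors and one-sided Hopf algebras in braided monoidal
categories}, preprint (2026), arXiv:2609.13028.

\bibitem{BW} T. Brzezi\'nski and R. Wisbauer,
{\em Corings and Comodules},
London Math. Soc. Lecture Note Ser. 309, Cambridge University Press, 2003.

\bibitem{DVZ} B. Drabant, A. Van Daele and Y. Zhang,
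{\em Actions of multiplier Hopf algebras},
Comm. Algebra 27 (1999), 4117--4172.

\bibitem{KVZ} H. Kurose, A. Van Daele and Y. Zhang,
{\em Corepresentation theory of multiplier Hopf algebras II},
Internat. J. Math. 11 (2000), 233--278.

\bibitem{LS} R. G. Larson and M. E. Sweedler,
{\em An associative orthogonal bilinear form for Hopf algebras},
Amer. J. Math. 91 (1969), 75--94.

\bibitem{S} P. Saracco,
{\em Hopf modules, Frobenius functors and (one-sided) Hopf algebras},
J. Pure Appl. Algebra 225 (2021), 106537.

\bibitem{VD} A. Van Daele,
{\em Multiplier Hopf algebras},
Trans. Amer. Math. Soc. 342 (1994), 917--932.

\bibitem{VD2} A. Van Daele,
{\em Single sided multiplier Hopf algebras},
preprint (2024), arXiv:2403.06863.

\bibitem{VV} A. Van Daele and J. Vercruysse,
{\em Multiplier algebras and local units},
preprint (2025), arXiv:2507.08769.

\end{thebibliography}

\end{document}
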